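\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\FB}{\mathcal F_{2l}}
\newcommand{\G}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The relaxed area of the vortex map: uniqueness and threshold for the catenoid containing a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singular part of the relaxed area of the vortex map on a disc of radius $l$ is the minimum of a Plateau problem with a partially free boundary. We determine all its minimizers. There is exactly one for $l\neq l_0$, and there are exactly two at the threshold $l_0$. The nondegenerate minimizer has a Weierstrass representation whose data are the fixed point of an explicit contraction. By a scattering argument we also obtain a closed formula which gives the minimum up to an exponentially small error, and $l_0$ up to $3\cdot10^{-7}$. In particular $0.523<l_0<0.524$.
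\end{abstract}

\noindent{\bf Key words:} Relaxation, Plateau problem, free boundary, uniqueness, integrable boundary conditions.

\smallskip
\noindent{\bf AMS (MOS) subject classification:} 49Q05, 49J45, 53A10, 35J65.

\section{Introduction}

Let $u_V(x)=x/|x|$ be the vortex map on the disc ${\rm B}_l\subset\R^2$ of radius $l$, and let $\overline{\mathcal A}$ be the $L^1$-relaxation of the graph area. It is proved in \cite{BES1,BES2} that
\begin{equation}\label{eq:relax}
\overline{\mathcal A}(u_V,{\rm B}_l)=2\pi\int_0^l\sqrt{1+r^2}\,dr+m(l),
\qquad m(l):=\min_{X_{2l}^{\rm conv}}\FB ,
\end{equation}
where the minimum problem is the following. Set
\[
R_{2l}:=(0,2l)\times(-1,1),\qquad \partial_DR_{2l}:=\partial R_{2l}\setminus\big((0,2l)\times\{1\}\big),
\]
and $\varphi(w_1,w_2):=\sqrt{1-w_2^2}$. The class $X_{2l}^{\rm conv}$ consists of the pairs $(h,\psi)$ such that $h:(0,2l)\to[-1,1]$ is convex and symmetric about $l$, and $\psi\in BV(R_{2l},[0,1])$ vanishes outside $SG_h:=\{w\in R_{2l}:w_2<h(w_1)\}$. The functional is
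\[
\FB(h,\psi):=\overline{\mathcal A}(\psi,R_{2l})-\mathcal H^2(R_{2l}\setminus SG_h)
+\int_{\partial_DR_{2l}}|\psi-\varphi|\,d\mathcal H^1+\int_{(0,2l)\times\{1\}}|\psi|\,d\mathcal H^1 .
\]
The pair $(-1,0)$ is called \emph{degenerate}; it represents two half-discs and has energy $\pi$. Acerbi and Dal Maso \cite{AD} showed that the singular part in \eqref{eq:relax} equals $\pi$ for large $l$.

The closest earlier work is that of Bellettini, Elshorbagy and Scala \cite{BES3}. They prove existence and regularity of minimizers: a nondegenerate one is half of a ``catenoid'' which spans two unit circles and contains a segment joining them. They also show that there is a threshold $l_0$ below which such a minimizer exists, and from which on the degenerate pair is minimizing. They leave the value of $l_0$ open, observing that $l_0>\frac12$, and they do not address uniqueness. See \cite{BMS} for more general Plateau problems of this type, and \cite{MS} for other polyconvex energies of the vortex map.

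The aim of this paper is to find all minimizers, the function $m$, and the threshold. Put $\bar l:=0.64/\cosh 0.64\approx0.528$. For $l\in(0,\bar l]$, define $U=U(l)\in(0,0.64]$ by
\[
U=l\cosh U,\qquad\text{and set}\qquad \kappa:=\cosh U,\quad s:=\sinh U .
\]
Given an open interval $I$, we look for a function $u$ on $S_I:=(0,l)\times I$ such that
\begin{equation}\label{eq:P}
\begin{cases}
\Delta u=0,\quad 0\le u\le U&\text{in }S_I,\\
u_x=\cosh u&\text{on }\{l\}\times I,\\
u=0&\text{on the rest of }\partial S_I .
\end{cases}
\end{equation}
For $I=(-b,b)$ this problem has a unique solution $u_{l,b}$, given by a geometrically convergent iteration. Moreover, there is a unique $b=b(l)$ with
\begin{equation}\label{eq:b}
\int_{-b}^b\cosh u_{l,b}(l,y)\,dy=2\pi ,
\end{equation}
and $b(\cdot)$ is analytic and strictly decreasing (Proposition \ref{prop:rect}). Our main results are the next two theorems.

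\begin{theorem}\label{teo:1}
The threshold $l_0$ is the unique solution in $(0,\bar l)$ of $2\int_0^{l_0}b(t)\,dt=\pi$, and
\begin{equation}\label{eq:m}
m(l)=2\int_0^{\min\{l,l_0\}}b(t)\,dt\qquad\forall l>0 .
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] for $l<l_0$, $\FB$ has exactly one minimizer, and it is nondegenerate;
\item[(ii)] for $l=l_0$, it has exactly two minimizers, one of which is degenerate;
\item[(iii)] for $l>l_0$, the degenerate pair is the only minimizer.
\end{itemize}
For $l\le l_0$, let $b=b(l)$, extend $u_{l,b}$ oddly in $x$, and let $f$ be the holomorphic function of $z=x+iy$ with $\re f=u_{l,b}$ and $f(0)=0$. Then the graph over $SG_h$ of the nondegenerate minimizer is parametrized on $(-l,l)\times(0,b)$ by
\begin{equation}\label{eq:W}
w_1=l+x,\qquad w_2+iw_3=-1+\frac12\int_{ib}^ze^{f}\,d\zeta-\frac12\,\overline{\int_{ib}^ze^{-f}\,d\zeta}.
\end{equation}
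\end{theorem}

Thus $m$ is analytic and strictly concave on $(0,l_0)$, and has a corner at $l_0$. To evaluate it, define
\begin{gather}
\Phi(U):=\tanh U+\frac{U}{\cosh^2U},\qquad
\Theta(t,U):=t\cosh U\cosh tU-\sinh U\sinh tU,\nonumber\\
D(U):=\frac1\pi\int_0^\infty\log\left(\frac{(t^2-1)\,\Theta(t,U)^2\cosh^2U}{t^2\,(\Theta(t,U)^2-1)}\right)\frac{dt}{t^2-1},\label{eq:D}\\
\widehat m(l):=\pi\Phi(U)+\int_0^{U}D(\tau)\Phi'(\tau)\,d\tau,\qquad U=U(l).\nonumber
\end{gather}
The singularity of the integrand in \eqref{eq:D} at $t=1$ is removable. The term $\pi\Phi(U)$ is half the area of the stable catenoid spanning the two circles, so the last integral measures the cost of the segment.

\begin{theorem}\label{teo:2}
For all $l\in(0,l_0]$,
\begin{equation}\label{eq:err}
|m(l)-\widehat m(l)|\le\tfrac34\,U^2e^{-8/U}<1.2\cdot10^{-6}.
\end{equation}
The equation $\widehat m(l)=\pi$ has a unique solution $\widehat l\in(0,\bar l)$, and
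\[
|l_0-\widehat l\,|<3\cdot10^{-7},\qquad 0.523<l_0<0.524 .
\]
As $l\to0^+$,
\begin{equation}\label{eq:exp}
m(l)=2\pi l-\frac\pi3\,l^3+\frac{62\,\zeta(5)}{\pi^5}\,l^4+O(l^5).
\end{equation}
\end{theorem}

A numerical quadrature, which is neither certified nor used below, gives $\widehat l\approx0.52376$. We do not obtain a closed expression for $l_0$ itself: it is characterized exactly by Theorem \ref{teo:1}, while the closed formula is for $\widehat l$.

Some of the ideas have a history. The use of the height as a conformal coordinate goes back to Shiffman \cite{Sh}, and its link with the KdV equation is central in the work of Meeks, P\'erez and Ros \cite{MPR}. Uniqueness for minimal annuli between convex planar curves, without the segment, was studied by Meeks and White \cite{MW}. The condition $u_x=\cosh u$ is a massless, hyperbolic version of the integrable boundary conditions of Sklyanin \cite{Sk} and Ghoshal and Zamolodchikov \cite{GZ}. Spectral methods for the elliptic sine-Gordon equation on a half-strip are developed in \cite{FP,LF}. These works suggested Section \ref{sec:scatt}, but we use none of their results.

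The paper is arranged as follows. Section \ref{sec:prel} recalls what we need from \cite{BES3} and proves a comparison principle. Section \ref{sec:P} studies problem \eqref{eq:P}; its main point is the exact computation in Proposition \ref{prop:exact}. Theorems \ref{teo:1} and \ref{teo:2} are proved in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prel}

For $U\le0.64$ we shall often use
\[
sl=U\tanh U<0.362,\qquad \kappa<1.212,\qquad s^2<0.469,\qquad U^2<0.41 .
\]

\subsection{Known properties of minimizers}

We denote by $G_h$ the graph of $h$, and by $\mathcal A$ the classical area of a graph.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and Section 4.1]{BES3}}]\label{teo:known}
Let $l>0$.
\begin{itemize}
\item[(a)] Every minimizing sequence for $\FB$ has a subsequence converging to a minimizer, locally uniformly in $h$ and in $L^1$ in $\psi$. Moreover $m(l)\le\min\{2\pi l,\pi\}$.
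\item[(b)] Let $(h,\psi)$ be a nondegenerate minimizer. Then $h$ is continuous on $[0,2l]$ and analytic in $(0,2l)$, with $h>-1$ and $h(0)=h(2l)=1$. The function $\psi$ is symmetric about $\{w_1=l\}$, and is a positive analytic solution of the minimal surface equation in $SG_h$. It is continuous on $\overline{SG_h}$, with $\psi=\varphi$ on $\partial_DR_{2l}$, $\psi=0$ on $G_h$, and $\psi\le\varphi$. Finally, $m(l)=\mathcal A(\psi,SG_h)$.
\item[(c)] $m(l)\le\mathcal A(\psi,SG_h)$ whenever $h:[0,2l]\to[-1,1]$ is continuous, $h(0)=h(2l)=1$, and $\psi\in W^{1,1}(R_{2l})$ equals $\varphi$ on $\partial_DR_{2l}$ and $0$ on $G_h$.
\end{itemize}
\end{theorem}

\subsection{A linear mixed problem}

Let $l\le\bar l$, and let $I$ be a bounded interval or $(0,\infty)$. Solutions on $S_I$ are understood to be bounded, continuous on $\overline{S_I}$, and $C^1$ up to the open side $\{l\}\times I$.

\begin{lemma}[\textbf{Comparison}]\label{lem:comp}
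Let $e$ be harmonic in $S_I$, with the regularity above. Suppose that $e\ge0$ on $\partial S_I\setminus(\{l\}\times I)$, and that $e_x\ge se$ at the points of $\{l\}\times I$ where $e<0$. Then $e\ge0$.
\end{lemma}

\begin{proof}
Since $sl<1$, for small $\delta>0$ the harmonic function $\zeta:=\cosh(\delta y)\sin(\delta(x+\delta))$ is positive on $\overline{S_I}$ and satisfies $\zeta_x>s\zeta$ on $x=l$. If $e$ is somewhere negative, $e/\zeta$ attains a negative minimum $-c$. By the strong maximum principle, the nonnegative function $e+c\zeta$ vanishes at a point of $\{l\}\times I$. There its $x$-derivative is nonpositive, whereas $e_x+c\zeta_x>s(e+c\zeta)=0$.
\end{proof}

Given $\phi\in L^\infty(I)$, extend it to $\R$ by odd reflections at the endpoints of $I$, and set
\[
\G\phi(x,y):=\frac1{2\pi}\int_\R\log\frac{\cosh\frac{\pi(y-t)}{2l}+\sin\frac{\pi x}{2l}}{\cosh\frac{\pi(y-t)}{2l}-\sin\frac{\pi x}{2l}}\;\phi(t)\,dt .
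\]
This function is harmonic in $S_I$ and vanishes on $\partial S_I\setminus(\{l\}\times I)$. Its $x$-derivative is the Poisson integral, for the strip $|x|<l$, of the datum $\phi$ on both sides. Hence $\G\phi$ and its harmonic conjugate are locally H\"older continuous on $\overline{S_I}$. Where $\phi$ is locally H\"older continuous, they are $C^1$ up to $x=l$, and $\partial_x\G\phi=\phi$. By Lemma \ref{lem:comp} and approximation, $\G$ preserves positivity and
\begin{equation}\label{eq:G}
|\G\phi(x,y)|\le x\|\phi\|_\infty .
\end{equation}

\section{Preliminary results on problem \eqref{eq:P}}\label{sec:P}

\subsection{Existence and monotonicity}

\begin{prop}[\textbf{Solvability}]\label{prop:rect}
Problem \eqref{eq:P} has a unique solution, and it satisfies $u\le\kappa x$. It is the uniform limit of the sequence $u^{0}=0$, $u^{n+1}=\G(\cosh u^n(l,\cdot))$, with error at most $U(sl)^n$. Equation \eqref{eq:b} has a unique solution $b(l)\in[\pi/\kappa,\pi]$, which is analytic and strictly decreasing in $l$.
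\end{prop}

\begin{proof}
We have $l\cosh1<1$ and $l\sinh 1<1$. So, by \eqref{eq:G}, the map $\phi\mapsto\G(\cosh\phi)(l,\cdot)$ is a contraction of the unit ball of $L^\infty(I)$. It preserves the set $\{0\le\phi\le U\}$, on which its Lipschitz constant is at most $sl$. Its fixed point is H\"older continuous and yields a solution of \eqref{eq:P}. Conversely, by Lemma \ref{lem:comp}, every solution satisfies $u=\G(\cosh u(l,\cdot))$. This proves the first two assertions.

Let $M(l,b)$ be the integral in \eqref{eq:b}, so that $2b\le M\le2\kappa b$. Rescale $(-b,b)$ to $(-1,1)$. The operator $\phi\mapsto\G\phi(l,\cdot)$ then multiplies the coefficient of $\sin\frac{n\pi(y+1)}2$ by $\frac{2b}{n\pi}\tanh\frac{n\pi l}{2b}$. Since the hyperbolic tangent tends to $1$ exponentially in $n$, this operator on $L^\infty(-1,1)$ depends analytically on $(l,b)$. By the implicit function theorem, $M$ is analytic.

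If $b'>b$, Lemma \ref{lem:comp} gives $u_{l,b'}\ge u_{l,b}$ on the smaller rectangle. Hence $M(l,b')-M(l,b)\ge2(b'-b)$, that is, $\partial_bM\ge2$. If $l'>l$, the same lemma gives $u_{l',b}(x+l'-l,y)\ge u_{l,b}(x,y)$. The two sides differ on $x=0$, so they cannot have the same Cauchy data on $x=l$. Thus $M(l',b)>M(l,b)$, and the assertions on $b(l)$ follow.
\end{proof}

\subsection{Reduction to the half-strip}

Let $u_\infty$ solve \eqref{eq:P} with $I=(0,\infty)$. Lemma \ref{lem:comp}, applied to $u_\infty(x,y+t)-u_\infty(x,y)$, shows that $u_\infty$ is nondecreasing in $y$. The function $W:=\kappa x-u_\infty\in[0,U]$ satisfies
\[
W_x=F(W)\quad\text{on }x=l,\qquad F(\tau):=\kappa-\cosh(U-\tau).
\]
Here $F(0)=0$, and $|F'|\le s$, $|F''|\le\kappa$ on $[0,2U]$.

Set $\xi:=1.29$ and $\mu:=\xi/l$. Since $\xi\cot\xi>0.37>sl$, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:decay}
0\le W\le U\,\frac{\sin\mu x}{\sin\xi}\,e^{-\mu y}.
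\end{equation}
We define the \emph{defect}
\[
d:=\int_0^\infty\big(\kappa-\cosh u_\infty(l,y)\big)\,dy=\int_0^\infty F(W(l,y))\,dy .
\]
By \eqref{eq:decay}, $0\le d\le sU/\mu<0.18$.

\begin{lemma}[\textbf{Gluing two half-strips}]\label{lem:glue}
For all $l\le\bar l$ we have $|b(l)-(\pi+d)/\kappa|\le3e^{-8/U}$.
\end{lemma}

\begin{proof}
Write $b=b(l)$ and $\eta:=e^{-2\mu b}$, and set
\[
W_\pm(x,y):=W(x,b\pm y),\qquad W_b:=\kappa x-u_{l,b},\qquad e:=W_++W_--W_b .
\]
On $y=\pm b$ we have $e=W(x,2b)$, which lies in $[0,1.35\kappa\eta x]$ because $\xi/\sin\xi<1.35$. On $x=l$,
\[
e_x=F(W_b+e)-F(W_b)+E,\qquad E:=F(W_+)+F(W_-)-F(W_++W_-).
\]
Since $F$ is concave, $0\le E\le\kappa W_+W_-\le\kappa U^2\eta$. Lemma \ref{lem:comp} gives $e\ge0$, and therefore $|e_x|\le se+\kappa U^2\eta$ on $x=l$.

As $1.35(1-sl)>U^2$, the same lemma gives $e\le1.35\kappa\eta x$. Consequently
\[
|e_x|\le(1.35\,sl+U^2)\kappa\eta\le0.9\,\kappa\eta\qquad\text{on }x=l .
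\]
Now \eqref{eq:b} reads
\[
2\pi=2\kappa b-2d+2\int_{2b}^\infty F(W(l,y))\,dy+\int_{-b}^be_x(l,y)\,dy .
\]
The first integral is at most $0.18\eta$. Hence $|b-(\pi+d)/\kappa|\le(0.18+0.9\pi)\eta$. Finally $2\mu b\ge2\pi\xi/U>8.1/U$, and the claim follows.
\end{proof}

\subsection{Estimates for the integral $D$}

\begin{lemma}\label{lem:D}
For $0<U\le0.64$, the integral \eqref{eq:D} is well defined and
\[
0.407\,U^3\le D(U)\le0.5\,U^3 .
\]
Moreover $D(U)=124\,\zeta(5)\pi^{-5}U^3+O(U^5)$ as $U\to0^+$.
\end{lemma}

\begin{proof}
\textit{Step 1: Rewriting the integral.} Put $x=tU$ and
\begin{gather*}
T:=\frac{\tanh x}x,\qquad T_0:=\frac{\tanh U}U,\qquad
\omega:=\frac{T_0-T}{x^2-U^2},\qquad\omega_0:=\frac{1-T}{x^2},\\
v:=1-\frac T{T_0},\qquad p:=\frac{t^2v}{t^2-1}=v+\frac{U^2\omega}{T_0}.
\end{gather*}
We have $T=\sum_{n\ge0}2/(x^2+\nu_n^2)$ with $\nu_n=(n+\frac12)\pi$. Also, $1/T=x\coth x$ is a concave function of $x^2$, with slope $\frac13$ at $0$. These two facts give
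\begin{equation}\label{eq:om}
\frac{\omega_0}{1+4U^2/\pi^2}\le\omega\le T_0\,\omega_0\le\frac{T_0T}3 .
\end{equation}
Using $1+\frac{U^2}3-\frac{U^4}{45}\le U\coth U\le1+\frac{U^2}3$, we deduce
\begin{equation}\label{eq:vp}
-0.137\le-\tfrac{U^2}{3}\le v\le p\le v+\tfrac{U^2}3T\le1-0.996\,T .
\end{equation}
The identities
\[
\kappa\Theta=t(1+s^2v)\cosh x,\qquad \kappa^2/\cosh^2x=\kappa^2-s^2t^2(1-v)^2
\]
show that the argument of the logarithm in \eqref{eq:D} equals $(1+s^2v)^2/(1+s^2vp)>0$. Let $\lambda(z):=\log(1+z)/z$, which is positive, decreasing and convex. Then
\begin{equation}\label{eq:Lam}
\frac{D(U)}{U^3}=\frac{s\kappa}{\pi U}\int_0^\infty\Lambda\,\omega\,dx,\qquad
\Lambda:=2\lambda(s^2v)-p\,\lambda(s^2vp).
\end{equation}
From the partial fractions of $T$ and
\[
T^2=\sum_{n\ge0}\Big(\frac2{\nu_n^2(x^2+\nu_n^2)}+\frac4{(x^2+\nu_n^2)^2}\Big)
\]
we compute
\begin{align*}
A_0&:=\frac1\pi\int_0^\infty\omega_0\,dx=\frac{7\zeta(3)}{\pi^3}=0.27137\ldots,\\
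A_1&:=\frac1\pi\int_0^\infty T\omega_0\,dx=\frac{124\zeta(5)}{\pi^5}-A_0=0.14878\ldots
\end{align*}
Since $\Lambda=1+T+O(U^2)$ uniformly in $x$, the asymptotic formula follows from \eqref{eq:om} and \eqref{eq:Lam}.

\step{Step 2: Lower bound.} We have $2\lambda(s^2v)\ge2-s^2v$. If $v\ge0$, then $p\lambda(s^2vp)\le p$. If $v<0$, then $|p|\le0.137$, and the inequality $\log(1+z)\ge z-z^2$, valid for $z\ge-\frac12$, gives
\[
p\lambda(s^2vp)\le p+s^2|v|p^2\le p+0.0013 .
\]
By \eqref{eq:vp}, in both cases $\Lambda\ge0.9987+0.996\,T-s^2v>0$. Moreover
\[
\frac1\pi\int_0^\infty s^2v\,\omega_0\,dx=A_0s^2-A_1Us\kappa\le(A_0-A_1)U^2 .
\]
Indeed, if $s^2=\sum_{n\ge1} c_nU^{2n}$, then $c_n>0$ and $Us\kappa=\sum nc_nU^{2n}$, while $A_0<2A_1$. Since $s\kappa/U\ge(1+0.26U^2)(1+4U^2/\pi^2)$, we obtain
\[
D(U)/U^3\ge(1+0.26\,U^2)(0.419-0.123\,U^2)\ge0.407 .
\]

\step{Step 3: Upper bound.} The quantity $p\lambda(s^2vp)$ increases with $p$. Hence it is at least $v\lambda(s^2v^2)\ge v\lambda(s^2v)$, and so $\Lambda\le(2-v)\lambda(s^2v)$. The right-hand side is a convex function of $T\in[0,1]$, so it lies below its chord. With $v_0:=1-U\coth U\ge-0.134$, this gives
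\[
\frac{D(U)}{U^3}\le\frac{s^2}{U^2}\Big((A_0-A_1)\lambda(s^2)+A_1(2-v_0)\lambda(s^2v_0)\Big).
\]
Here $s^2\lambda(s^2)=2\log\cosh U\le U^2$, $s^2/U^2\le1.145$ and $\lambda(s^2v_0)\le1.033$. The right-hand side is thus at most $0.1226+0.1488\cdot1.145\cdot2.134\cdot1.033<0.5$.
\end{proof}

\subsection{The exact value of the defect}\label{sec:scatt}

\begin{prop}[\textbf{Formula for the defect}]\label{prop:exact}
For $0<U\le0.64$ we have $d=D(U)$.
\end{prop}

\begin{proof}
Write $u=u_\infty$ and $S=S_{(0,\infty)}$, and let $f=u+i\theta$ be holomorphic in $S$. It is continuous on $\overline S$, and it extends by reflection across $x=0$ and across $\{y=0,\ x<l\}$.

Since $\mu<\pi/(2l)$, estimate \eqref{eq:decay} and the Poisson representation of $u_x=\theta_y$ give $\theta_y-\kappa=O(e^{-\mu y})$. Also $\theta_x=-u_y\to0$ in the interior as $y\to\infty$. So we can normalize $\theta$ in such a way that
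\begin{equation}\label{eq:fas}
f(z)=\kappa z+O(e^{-\mu y})\quad\text{on }\overline S .
\end{equation}
As $\theta_y=\cosh u$ on $x=l$, we then have $\theta(l,0)=d$. We shall recover this number as the argument of a holomorphic function whose modulus is explicit.

\step{Step 1: A linear system.} For $k\in\mathbb C$ put $\alpha:=(k-\kappa)/2$ and $\beta:=(k+\kappa)/2$, and consider
\begin{equation}\label{eq:sys}
\chi_1'=\tfrac12f'\chi_1+\alpha\chi_2,\qquad\chi_2'=\beta\chi_1-\tfrac12f'\chi_2 .
\end{equation}
In terms of $p:=e^{-f/2}\chi_1$ and $q:=e^{f/2}\chi_2$ this reads
\begin{equation}\label{eq:pq}
p'=\alpha e^{-f}q,\qquad q'=\beta e^fp ,
\end{equation}
so all solutions are continuous on $\overline S$.

If $f=\kappa z$, then $e^{kz/2}(1,1)$ solves \eqref{eq:sys}. By \eqref{eq:fas}, the usual Volterra iteration along vertical half-lines converges for $\im k>-\mu$. It produces a solution $\chi(z,k)$, holomorphic in $k$, with
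\[
e^{-kz/2}\chi(z,k)\to(1,1)\qquad\text{as }y\to\infty .
\]
For $\im k\ge0$ this condition determines $\chi$.

On $x=0$ the function $\gamma(y):=f'(iy)=u_x(0,y)$ is real. Conjugating \eqref{eq:sys} and using uniqueness, we get
\begin{equation}\label{eq:sym}
\chi_2(iy,k)=\overline{\chi_1(iy,-\bar k)} .
\end{equation}
Moreover $\chi_1''=\frac14(k^2+f'^2+2f''-\kappa^2)\chi_1$. Thus, on $x=0$, $\chi_1$ is the Jost solution of a Schr\"odinger equation with an exponentially decaying potential. The standard estimate for its Volterra equation gives $\chi_1(0,k)=1+O(1/|k|)$ for $\im k\ge0$. Therefore
\[
B(k):=\chi_1(0,k)\,\chi_2(0,k)
\]
is holomorphic near the closed upper half-plane, and $B(k)=1+O(1/|k|)$ there.

\step{Step 2: $B$ has no zeros in $\im k\ge0$.} Since $0\le u\le\kappa x$ and $u_y\ge0$, the function $\gamma$ is nondecreasing, from $\gamma(0)=0$ to $\gamma(\infty)=\kappa$. On $x=0$, the functions $\sigma:=\chi_1+\chi_2$ and $\delta:=\chi_1-\chi_2$ satisfy
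\[
\sigma_y=\tfrac i2\big(k\sigma+(\kappa+\gamma)\delta\big),\qquad
\delta_y=-\tfrac i2\big(k\delta+(\kappa-\gamma)\sigma\big).
\]
Hence $J:=(\kappa-\gamma)|\sigma|^2-(\kappa+\gamma)|\delta|^2$ has derivative
\[
J_y=-\gamma_y\big(|\sigma|^2+|\delta|^2\big)-\im k\,\big((\kappa-\gamma)|\sigma|^2+(\kappa+\gamma)|\delta|^2\big).
\]
This is nonpositive and not identically zero, and $J\to0$ as $y\to\infty$. So $J(0)=4\kappa\re\big(\chi_1(0,k)\overline{\chi_2(0,k)}\big)>0$, and $B(k)\ne0$.

\step{Step 3: The modulus of $B$ on the real axis.} Let $k\in\R\setminus\{0,\pm s,\pm\kappa\}$. Besides $\chi=\chi(\cdot,k)$, system \eqref{eq:sys} has the solution
\[
\widehat\chi:=\big(\alpha\chi_1(\cdot,-k),\,-\beta\chi_2(\cdot,-k)\big).
\]
The determinant of $(\chi,\widehat\chi)$ is constant, and equals $-k$ at infinity. Set $P:=|\chi_1(0,k)|^2$ and $Q:=|\chi_2(0,k)|^2$. Evaluating the determinant at $z=0$ with \eqref{eq:sym}, we get
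\begin{equation}\label{eq:wr}
\beta P+\alpha Q=k .
\end{equation}

On $y=0$ the derivative $f'$ is purely imaginary. Hence the Hermitian form $H(\chi):=\beta|\chi_1|^2-\alpha|\chi_2|^2$ is constant along this side, for every solution. Evaluating at $z=0$, we find
\begin{equation}\label{eq:H}
H(\chi)=H_0:=\beta P-\alpha Q,\qquad H(\widehat\chi)=-\alpha\beta H_0 .
\end{equation}

On $x=l$, every solution satisfies, with $Y:=\im(\chi_1\bar\chi_2)$,
\[
\partial_y(e^{-u}|\chi_1|^2)=2\alpha e^{-u}Y,\quad
\partial_y(e^{u}|\chi_2|^2)=-2\beta e^{u}Y,\quad
\partial_y\re(\chi_1\bar\chi_2)=-\theta_yY .
\]
Because $\theta_y=\cosh u$, the Hermitian form
\[
N(\chi):=\beta e^{-u}|\chi_1|^2-\alpha e^u|\chi_2|^2+4\alpha\beta\re(\chi_1\bar\chi_2)
\]
is constant along this side. Letting $y\to\infty$, and using $\kappa=\cosh U$ and $4\alpha\beta=k^2-\kappa^2$, we obtain
\begin{equation}\label{eq:N}
N(\chi)=k(k-s)e^{kl},\qquad N(\widehat\chi)=-\alpha\beta\,k(k+s)e^{-kl},\qquad N(\chi,\widehat\chi)=0 .
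\end{equation}

At the corner $z=l$ we have $u=0$, so the matrices of the two forms are
\[
H=\begin{pmatrix}\beta&0\\0&-\alpha\end{pmatrix},\qquad
N=\begin{pmatrix}\beta&2\alpha\beta\\2\alpha\beta&-\alpha\end{pmatrix}.
\]
Thus $\operatorname{tr}(N^{-1}H)=2/(1+4\alpha\beta)=2/(k^2-s^2)$. Computing this trace in the $N$-orthogonal basis $\chi,\widehat\chi$, by \eqref{eq:H} and \eqref{eq:N}, gives
\[
\frac{H_0e^{-kl}}{k(k-s)}+\frac{H_0e^{kl}}{k(k+s)}=\frac2{k^2-s^2}.
\]
That is, $H_0=k/(k\cosh kl-s\sinh kl)$. By \eqref{eq:wr}, $4\alpha\beta PQ=k^2-H_0^2$. Writing $k=\kappa t$, we conclude that
\begin{equation}\label{eq:mod}
|B(\kappa t)|^2=PQ=\frac{t^2}{t^2-1}\Big(1-\frac1{\Theta(t,U)^2}\Big).
\end{equation}

\step{Step 4: $B(\kappa)=\kappa e^{id}$.} For $k=\kappa$, \eqref{eq:pq} gives $p\equiv1$ and $q'=\kappa e^f$, with $q-e^{\kappa z}\to0$ at infinity. Thus $B(\kappa)=q(0)$. Let $\widetilde p$ be the function $p$ for $k=-\kappa$. Similarly $\widetilde p\,'=-\kappa e^{-f}$ and $\widetilde p-e^{-\kappa z}\to0$. The function $Z:=(q+\overline{\widetilde p})/(2\kappa)$ satisfies
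\begin{equation}\label{eq:Z}
Z_x=e^{i\theta}\sinh u,\qquad Z_y=ie^{i\theta}\cosh u .
\end{equation}
On $x=l$ we have $Z_y=(e^{i\theta})_y$, and $Z-e^{i\theta}\to0$ at infinity. So $Z=e^{i\theta}$ there. On $y=0$ we have $Z_x=0$, and hence $Z(0)=Z(l)=e^{id}$. By \eqref{eq:sym}, $q(0)=\overline{\widetilde p(0)}$, so that $q(0)=\kappa Z(0)=\kappa e^{id}$.

\step{Step 5: Conclusion of the proof.} By Steps 1 and 2, a branch of $\log B$ is holomorphic near the closed upper half-plane and is $O(1/|k|)$ there. On $\R$, its imaginary part is therefore the Hilbert transform of the even function $\log|B|$. Since ${\rm p.v.}\int_0^\infty(t^2-1)^{-1}dt=0$, we get
\[
\im\log B(\kappa)=\frac1\pi\int_0^\infty\frac{\log|B(\kappa)|^2-\log|B(\kappa t)|^2}{t^2-1}\,dt=D(U),
\]
where we used \eqref{eq:mod} and $|B(\kappa)|=\kappa$. By Step 4, $d\equiv D(U)$ modulo $2\pi$. Both numbers lie in $[0,1]$ (see Lemma \ref{lem:D}), so they are equal.
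\end{proof}

\section{Proof of Theorems \ref{teo:1} and \ref{teo:2}}\label{sec:proofs}

\subsection{Comparison with the catenoid}

The next lemma provides the bound $u\le U$ required in \eqref{eq:P}.

\begin{lemma}[\textbf{Minimizers enclose the stable catenoid}]\label{lem:cat}
Let $(h,\psi)$ be a nondegenerate minimizer of $\FB$. Then $l<\bar l$. Moreover, with $\rho(t):=\kappa^{-1}\cosh(\kappa(t-l))$, we have $h\ge\rho$ and
\[
\rho(w_1)^2\le w_2^2+\psi(w_1,w_2)^2\le1\qquad\text{in }SG_h .
\]
\end{lemma}

\begin{proof}
Let ${\rm Per}$ denote the perimeter in the slab $(0,2l)\times\R^2$. Consider a subset $A$ of the slab with finite perimeter, whose section at $w_1=t$ has area $\pi r(t)^2$. Assume that $r\le1$ is continuous, $r(0)=r(2l)=1$, and $a=a_A:=\min r>0$. Schwarz symmetrization does not increase the perimeter in a slab (see \cite{BCF}). Together with the Cauchy--Schwarz inequality, this gives
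\begin{equation}\label{eq:cal}
\frac{{\rm Per}(A)}{2\pi}\ge\int_0^{2l} r\sqrt{1+|Dr|^2}\ge2la+\int_0^{2l}\sqrt{r^2-a^2}\,|Dr|\ge2g_l(a),
\end{equation}
where $g_l(a):=al+\int_a^1\sqrt{r^2-a^2}\,dr$.

We have $g_l(0)=\frac12$ and $g_l'(a)=l-a\arcosh(1/a)$. The function $a\arcosh(1/a)$ is strictly concave on $[0,1]$ and vanishes at both ends. Hence, if $g_l(a)\le\frac12$ for some $a>0$, then $g_l'$ has two zeros $a_-<a_+$, and
\begin{equation}\label{eq:gmin}
g_l(a)\ge g_l(a_+),\quad\text{with equality only if }a=a_+ .
\end{equation}
Here $a_+=1/\cosh U$, where $U$ is the smaller root of $U=l\cosh U$. This root satisfies $U\tanh U<1$, and $2g_l(a_+)=\Phi(U)$.

Apply this to $E:=\{w:(w_1,w_2)\in SG_h,\ |w_3|<\psi\}$. By Theorem \ref{teo:known}, ${\rm Per}(E)=2m(l)$, so $g_l(a_E)\le\min\{l,\frac12\}$. Thus $\Phi(U)\le1$. Since
\[
\Phi'(U)=2(1-U\tanh U)/\cosh^2U\qquad\text{and}\qquad\Phi(0.64)>1,
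\]
we get $U<0.64$. Hence $l<\bar l$ and $a_+>0.8$.

The bound on $g_l(a_E)$ also implies $g_{1/2}(a_E)\le\frac12$. The set $\{a\in(0,1]:g_{1/2}(a)\le\frac12\}$ is an interval containing $1$, and $g_{1/2}(0.6)=0.7-0.18\log3>\frac12$. Therefore $a_E>0.6$.

Let $C:=\{w:w_2^2+w_3^2<\rho(w_1)^2\}$, so that ${\rm Per}(C)=4\pi g_l(a_+)$. The sections of $E$ and $C$ lie in the unit disc, and $0.6^2+0.8^2=1$. So they overlap in positive area at every height. In particular $a_{E\cap C}>0$ and $h>-\rho$. It follows that $E\cup C$ is the set associated with the admissible pair
\[
\Big(\max\{h,\rho\},\ \max\big\{\psi,\sqrt{(\rho^2-w_2^2)^+}\big\}\Big),
\]
whose second component is positive in the whole subgraph of the first. Its perimeter is twice the energy of this pair, so ${\rm Per}(E\cup C)\ge{\rm Per}(E)$. By submodularity of the perimeter, ${\rm Per}(E\cap C)\le{\rm Per}(C)$.

Now \eqref{eq:gmin} shows that $a_{E\cap C}=1/\kappa$ and that equality holds in \eqref{eq:cal} for $A=E\cap C$. Thus $r$ is absolutely continuous and $|r'|=\sqrt{\kappa^2r^2-1}$. So $\arcosh(\kappa r)$ is $\kappa$-Lipschitz. It equals $U=\kappa l$ at both ends, whence $r\ge\rho$. This means $C\subset E$ up to a null set, and the conclusion follows from the continuity of $\psi$ and from $\psi\le\varphi$.
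\end{proof}

\subsection{Conformal representation and uniqueness}

\begin{prop}[\textbf{Uniqueness}]\label{prop:rep}
Let $(h,\psi)$ be a nondegenerate minimizer of $\FB$. Then the graph $\Sigma^+$ of $\psi$ over $SG_h$ is given by \eqref{eq:W}, with $b=b(l)$. In particular, there is at most one such minimizer. Moreover,
\begin{equation}\label{eq:stretch}
m(l')\le m(l)+\frac{b(l)}l\,(l'^2-l^2)\qquad\forall l'>0 .
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: A conformal rectangle.} The surface $\Sigma^+$ is bounded, minimal and simply connected, so it is conformally a disc. The projection of a conformal parametrization is a homeomorphism onto the Jordan domain $SG_h$, with finite Dirichlet integral. By the Courant--Lebesgue lemma it extends continuously to the closed disc, and monotonically on the boundary. A nonconstant minimal surface is not constant on any boundary arc, so the extension is a homeomorphism (see \cite[Chapter 4]{DHS}).

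Hence, for some $b>0$, there is a homeomorphism
\[
X=(X_1,X_2,X_3):[-l,l]\times[0,b]\to\overline{\Sigma^+}
\]
which is conformal and harmonic in the interior. We choose it so that the sides $x=-l$ and $x=l$ go to the half-circles in $w_1=0$ and $w_1=2l$, the side $y=b$ goes to the segment $\{w_2=-1,\,w_3=0\}$, and the side $y=0$ goes to $G_h$. A minimal surface in conformal parameters which maps a boundary arc monotonically onto a regular analytic arc extends analytically across it \cite[Chapter 2]{DHT}. This applies to the four open sides.

\step{Step 2: $X_1=l+x$.} Let $\zeta\in C_c^\infty((0,2l)\times(-1,\infty))$, and deform $\Sigma^+$ by $w\mapsto w+\varepsilon\zeta(w_1,w_2)e_2$. The first variation of the area is $-\int_{\{y=0\}}\zeta\,\partial_yX_2\,dx$. For small $\varepsilon>0$ and $\zeta\le0$, the deformed surface is a competitor in Theorem \ref{teo:known}(c).

If $h\equiv1$, Hopf's lemma gives $\partial_yX_2<0$ on $y=0$, and the area could be decreased. So $h<1$ in $(0,2l)$, by convexity. Then $\zeta$ may have either sign, and $\partial_yX_2=0$ on $y=0$.

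On both horizontal sides, $X_x\cdot X_y=0$ now reduces to $\partial_xX_1\,\partial_yX_1=0$. The function $X_1$ is analytic and injective on each of them, so $\partial_yX_1=0$ there. Since $X_1=l+x$ on the vertical sides, reflection and the maximum principle give $X_1=l+x$ everywhere.

\step{Step 3: The equation for $u$.} Set $Z:=X_2+iX_3$. By Step 2, $Z$ extends harmonically to $(-l,l)\times(-b,b)$ by $Z(\bar z)=\overline{Z(z)}$. As in Step 1, the extension is analytic up to the open sides. Conformality reads $4\,\partial_zZ\,\partial_z\overline Z=-1$. Hence there is a holomorphic $f=u+i\theta$ with
\[
2\partial_zZ=e^f,\qquad 2\partial_z\overline Z=-e^{-f}.
\]
Equivalently, \eqref{eq:Z} holds, and the area element is $\cosh^2u\,dx\,dy$.

The symmetry of $\psi$ and the uniqueness of the parametrization $X$ give $Z(-x,y)=Z(x,y)$. By \eqref{eq:Z}, $u$ is odd in $x$. On $y=\pm b$ we have $Z=-1$, so $u=0$.

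On $x=l$, the point $Z$ runs once counterclockwise along the unit circle. By \eqref{eq:Z}, $Z=e^{i\theta}$ there, and $u_x=\theta_y=\cosh u$. Hence $\int_{-b}^b\cosh u(l,y)\,dy=2\pi$. Moreover $\partial_x|Z|=\sinh u$ on this side. By Lemma \ref{lem:cat}, $\rho(l+x)\le|Z|\le1$, with equalities at $x=l$. Therefore
\[
0\le u(l,y)\le U\qquad\text{for }|y|<b .
\]

\step{Step 4: The corners.} The function $u-\G(\cosh u(l,\cdot))$ is harmonic in $(0,l)\times(-b,b)$. It has zero normal derivative on the open right side, and vanishes on the other open sides. It belongs to $L^2$, because $\Sigma^+$ has finite area. By reflection it extends harmonically to a punctured neighbourhood of each corner, and is odd with respect to the horizontal side. An isolated singularity of a harmonic function in $L^2$ is at most logarithmic, and the logarithm is excluded by oddness. So the singularities are removable, and the function vanishes identically.

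Thus $u$ solves \eqref{eq:P}. By Proposition \ref{prop:rect}, $u=u_{l,b}$ and $b=b(l)$. On $y=0$ the function $Z$ is real, so by \eqref{eq:Z} $e^{i\theta}$ is real there, and equals $Z(l)=1$. We may therefore take $f(0)=0$. Since $Z(ib)=-1$, we obtain \eqref{eq:W}.

\step{Step 5: Stretching.} Stretch $(h,\psi)$ by the factor $l'/l$ in the variable $w_1$. The new pair is admissible for $\mathcal F_{2l'}$, and its energy is the area of the surface $(\frac{l'}lX_1,X_2,X_3)$. This is at most the Dirichlet integral
\[
\frac12\int_{-l}^l\int_0^b\Big(|\nabla X|^2+\frac{l'^2}{l^2}-1\Big)dy\,dx=m(l)+\frac bl(l'^2-l^2),
\]
which proves \eqref{eq:stretch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:1}]
Let $\mathcal I$ be the set of those $l$ for which a nondegenerate minimizer exists. By Theorem \ref{teo:known}(a) and Lemma \ref{lem:cat}, $(0,\frac12)\subset\mathcal I\subset(0,\bar l)$. If $l\in\mathcal I$ and $l'<l$, then \eqref{eq:stretch} gives $m(l')<\pi$. So $l'\in\mathcal I$, and the degenerate pair is not a minimizer for $l'$. With $l_0:=\sup\mathcal I$, assertions (i) and (iii) and formula \eqref{eq:W} follow from Proposition \ref{prop:rep}.

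Suppose that $l_0\notin\mathcal I$, so that $m(l_0)=\pi$. Take $l_n\uparrow l_0$, and stretch the corresponding minimizers to $R_{2l_0}$. By Step 5 above, their energies are at most $\pi+o(1)$, so they form a minimizing sequence. By Lemma \ref{lem:cat}, their first components are at least $0.8$. Theorem \ref{teo:known}(a) then yields a nondegenerate minimizer, a contradiction. Hence $l_0\in\mathcal I$. Applying \eqref{eq:stretch} with $l=l_0$ and $l'\downarrow l_0$, we get $m(l_0)=\pi$. This proves (ii).

Finally, for $l<l'\le l_0$, two applications of \eqref{eq:stretch} give
\[
\frac{b(l')}{l'}\le\frac{m(l')-m(l)}{l'^2-l^2}\le\frac{b(l)}l .
\]
Since $b$ is continuous, $m'=2b$ on $(0,l_0]$. As $m(0^+)=0$, we obtain \eqref{eq:m} and the equation for $l_0$.
\end{proof}

\subsection{The value of the threshold}

\begin{proof}[Proof of Theorem \ref{teo:2}]
We have $dl/dU=(1-U\tanh U)/\kappa\in(0,1]$, and therefore
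\[
\widehat m'(l)=\frac{2(\pi+D(U))}\kappa>5 .
\]
Since $\widehat m(0^+)=0$ and $\widehat m(\bar l)>\pi\Phi(0.64)>\pi$, the number $\widehat l$ is well defined. By Theorem \ref{teo:1}, Lemma \ref{lem:glue} and Proposition \ref{prop:exact}, $|m'-\widehat m'|\le6e^{-8/U}$ on $(0,l_0)$. Hence
\[
|m(l)-\widehat m(l)|\le6\int_0^Ue^{-8/\tau}d\tau\le\tfrac34U^2e^{-8/U},
\]
which is \eqref{eq:err}. At $l=l_0$ this gives $5|l_0-\widehat l\,|<1.2\cdot10^{-6}$.

By Lemma \ref{lem:D} and $U=l+O(l^3)$,
\[
\widehat m'(l)=2\pi-\pi l^2+248\,\zeta(5)\pi^{-5}l^3+O(l^4),
\]
and \eqref{eq:exp} follows.

It remains to locate $\widehat l$. Set $K(U):=\int_0^U\tau^3\Phi'(\tau)\,d\tau$. Lemma \ref{lem:D} gives
\begin{equation}\label{eq:encl}
0.407\,K(U)\le\widehat m(l)-\pi+\pi(1-\Phi(U))\le0.5\,K(U).
\end{equation}
Since $\Phi=(U\tanh U)'$, we have
\[
K(U)=U^4\Big(\frac12-\frac23U^2+\frac12U^4-\frac{68}{225}U^6+\frac{31}{189}U^8-\frac{2764}{33075}U^{10}+\dots\Big),
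\]
an alternating series with decreasing terms for $U\le0.64$. Using five and six terms respectively, we find
\[
\begin{array}{l|l|l|l}
U&l=U/\cosh U&\pi(1-\Phi(U))&K(U)\\\hline
0.6305&>0.52304&>0.0241&<0.0473\\
0.63227&<0.523997&<0.0193&>0.0475
\end{array}
\]
By \eqref{eq:encl}, $\widehat m<\pi$ in the first row and $\widehat m>\pi$ in the second. Thus $0.52304<\widehat l<0.523997$, and so $0.523<l_0<0.524$.
\end{proof}

\end{document}
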